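\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Prob}{\operatorname{Prob}}
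\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{The Lanford--Ruelle theorem beyond subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an expansive action of a sofic group on a compact metrizable space, and assume that it has the topological Markov property. We prove that an invariant measure of nonnegative sofic entropy which maximizes the pressure of a regular potential, even only locally, is a Gibbs measure. For global maximizers on subshifts this is a theorem of Barbieri and Meyerovitch.

The result follows from an inequality for conjugating maps which needs no Markov property. The inequality also holds without expansiveness, provided that the map is summable and commutes with its distant translates, and we show that neither of these two conditions can be omitted. We also treat maximizers of entropy under energy constraints. As an application, the Haar measure is the only measure of maximal sofic entropy for an expansive action on a compact group with dense homoclinic group.

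\medskip
\noindent\emph{Keywords: sofic entropy, expansive actions, equilibrium states, Gibbs measures, conjugating homeomorphisms.}

\smallskip
\noindent\emph{MSC2020:} 37D35, 37A35, 37B05, 82B20.
\end{abstract}

\section{Introduction}

The theorem of Lanford and Ruelle~\cite{LR} derives a local property of a lattice system from a global one: a measure which maximizes entropy plus energy must be a Gibbs measure. First proved over $\ZZ^d$, it was extended to amenable groups in~\cite{MP,Te} and to subshifts with the topological Markov property in~\cite{BGMT}. Meyerovitch~\cite{Me} found a version for arbitrary $\ZZ^d$-subshifts. Barbieri and Meyerovitch~\cite{BM} then proved both of these forms for subshifts over every sofic group.

All of these results concern finite alphabets, although the Gibbs property makes sense without one. Capocaccia~\cite{Ca} defined it for expansive $\ZZ^d$-actions on compact spaces, replacing exchanges of patterns by \emph{conjugating homeomorphisms}. For a single homeomorphism, equilibrium states of sufficiently regular potentials are Gibbs in this sense on Smale spaces~\cite[Chapter 7]{Ru}, and more generally under expansiveness and specification, by work of Haydn and Ruelle~\cite{HR}. The topological Markov property has also been defined for general actions~\cite{BGL}. It holds for all actions with shadowing and for all actions on compact groups by automorphisms.

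In this paper we remove the alphabet from the theorem of~\cite{BM}, and we weaken the maximality assumption. Fix a countably infinite sofic group $\Gamma$, a sofic approximation sequence $\Sigma$, and a continuous action of $\Gamma$ on a compact metrizable space $X$. An invariant measure $\mu$ is a \emph{local equilibrium state} for $f\in C(X)$ if its sofic entropy $h_\Sigma(\mu)$ is a real number and $\mu$ is a weak-$*$ local maximum of $\nu\mapsto h_\Sigma(\nu)+\int f\dd\nu$. The \emph{regular} potentials, defined in Section~\ref{sec:potentials}, include $f=0$ and, on subshifts, the potentials treated in~\cite{BM}.

\begin{maintheorem}\label{thm:A}
Suppose that $\Gamma\acts X$ is expansive and has the topological Markov property, and let $f\in C(X)$ be regular. Then every local equilibrium state for $f$ is a Gibbs measure for $f$. In particular, if $h_\Sigma(\Gamma\acts X)\geq0$, then every equilibrium state for $f$ is Gibbs.
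\end{maintheorem}

As far as we know, this is new even for equilibrium states of $\ZZ^d$-actions. It is a consequence of the next theorem, in which $\Psi_f(x,y)=\sum_{g\in\Gamma}(f(gy)-f(gx))$.

\begin{maintheorem}\label{thm:B}
Let $\varphi\colon U\to X$ be a conjugating map. Suppose that either
\begin{enumerate}
\item[(i)] the action is expansive, or
\item[(ii)] $\varphi$ is summable and commutes with its distant translates.
\end{enumerate}
Let $f\in C(X)$ be regular along $\varphi$, and let $\mu$ be a local equilibrium state for $f$. Then
\begin{equation}\label{eq:main}
\mu(\varphi(E))\ \geq\ \int_E\exp\Psi_f(x,\varphi x)\dd\mu(x)\qquad\text{for every Borel set }E\subset U.
\end{equation}
Equality holds if $\varphi$ is a homeomorphism onto an open set.
\end{maintheorem}

Taking for $\varphi$ an exchange of two interchangeable patterns recovers the most general theorem of~\cite{BM}, which says that equilibrium states on subshifts are \'etale Gibbs. Theorem~\ref{thm:B} goes further in three ways.
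\begin{enumerate}
\item The space can be connected, and under (ii) the action need not be expansive. For example, (ii) holds for translation by a summable homoclinic point of any algebraic action.
\item The map $\varphi$ need not have open image. On subshifts this gives one-sided replacement inequalities, which were proved by Garc\'ia-Ramos and Pavlov~\cite{GP} and Hedges~\cite{He} for $\ZZ^d$ and for amenable groups.
\item The measure need only be a local maximizer. Sofic entropy is not concave, and this is a weaker assumption even on a full shift (Example~\ref{ex:meta}). The closest earlier result is due to Shriver~\cite{Sh}: for nearest-neighbor interactions on full shifts, his free energy density strictly decreases under Glauber dynamics at every non-Gibbs measure where it is finite.
\end{enumerate}

The lack of concavity also matters in the microcanonical ensemble, since convex duality no longer identifies constrained maximizers with equilibrium states. They are nevertheless Gibbs measures, apart from a zero-temperature alternative. Call $\mu$ a \emph{ground state} for $f$ if $\Psi_f(x,y)\leq0$ for all asymptotic pairs $(x,y)$ with $x$ in the support of $\mu$.

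\begin{maintheorem}\label{thm:C}
Suppose that $\Gamma\acts X$ is expansive and has the topological Markov property, and let $f,f_1,\dots,f_k$ be regular. Let $\mu$ be an invariant measure with $h_\Sigma(\mu)\geq0$ which locally maximizes $h_\Sigma(\nu)+\int f\dd\nu$ among the invariant measures $\nu$ satisfying $\int f_i\dd\nu=\int f_i\dd\mu$ for $1\leq i\leq k$. Then $\mu$ is a Gibbs measure for $f+\sum_i\beta_if_i$ for some $\beta\in\RR^k$, or it is a ground state for $\sum_i\beta_if_i$ for some nonzero $\beta\in\RR^k$.
\end{maintheorem}

One would like Theorem~\ref{thm:B} to hold for all conjugating maps of all actions with finite entropy. This is false, and each of the two conditions in (ii) is needed.

\begin{maintheorem}\label{thm:D}
\begin{enumerate}
\item[(a)] There is a homeomorphism $T$ of a Cantor set $X$ with shadowing, entropy $2\log2$ and a unique measure of maximal entropy $\mu$, together with a homeomorphism $\varphi\colon X\to X$, such that $d(T^n\varphi x,T^nx)\leq2^{-|n|}$ for all $x,n$ and $\varphi_*\mu$ is singular with respect to $\mu$.
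\item[(b)] Every countably infinite sofic group has an action with zero sofic entropy, a measure of maximal entropy $\mu$, and a conjugating homeomorphism $\varphi\colon U\to W$ between open sets which commutes with its distant translates, such that $\mu(U)=1$ and $\mu(W)=0$. For $\Gamma=\ZZ$ one can have $d(T^n\varphi x,T^nx)=O(1/|n|)$ uniformly on $U$.
\end{enumerate}
\end{maintheorem}

The proof of Theorem~\ref{thm:B} applies $\varphi$ at a sparse random set of sites and computes the change in pressure to first order in the density. Sparse replacement is a standard idea in this subject~\cite{BS,GP,He,BM}, and the first-order computation is in the spirit of Holley~\cite{Ho} and Shriver~\cite{Sh}. Related superpositions of asymptotic pairs and of homoclinic points are used in~\cite{BGL,Hay} to produce positive entropy. What is different here is that the perturbation is encoded by an isomorphism between two extensions of $X$, whose entropies can be estimated directly. This avoids counting patterns, and it avoids the approximation by locally constant functions and the tangent functionals used in~\cite{BM}.

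\subsection{Organization of the paper}
Section~\ref{sec:prelim} introduces conjugating maps, potentials and Gibbs measures. Section~\ref{sec:entropy} contains two estimates for sofic entropy. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:C} in Section~\ref{sec:constraints}. Section~\ref{sec:applications} gives applications, and Section~\ref{sec:examples} proves Theorem~\ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

We write $e$ for the identity of $\Gamma$, $F\Subset\Gamma$ for a finite subset, $d$ for a compatible metric on $X$, and $\Prob_\Gamma(X)$ for the set of invariant Borel probability measures. On product spaces $Z^\Gamma$ we use the action $(gz)_h=z_{hg}$.

\subsection{Expansive actions and the asymptotic relation}

The \emph{asymptotic relation} $\cT(X)$ consists of the pairs $(x,y)$ with $d(gx,gy)\to0$ as $g\to\infty$. The action is \emph{expansive} if there is $c>0$ such that $\sup_gd(gx,gy)\leq c$ implies $x=y$. In that case we fix such a constant $c$. By compactness, for each $\eta>0$ there is $F\Subset\Gamma$ such that
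\begin{equation}\label{eq:unif}
d(gx,gy)\leq c\ \text{ for all }g\in F\quad\Longrightarrow\quad d(x,y)\leq\eta.
\end{equation}
For $A\Subset\Gamma$ let
\[\cT_A=\{(x,y): d(gx,gy)\leq c\text{ for all }g\notin A\}.\]
This set is compact. By~\eqref{eq:unif}, $d(gx,gy)\to0$ uniformly on $\cT_A$. Hence $\cT(X)=\bigcup_A\cT_A$.

\subsection{Conjugating maps}

\begin{definition}
A \emph{conjugating map} is a continuous injection $\varphi\colon U\to X$, with $U\subset X$ open, such that for every compact $K\subset U$
\[a_K(g):=\sup_{x\in K}d(g\varphi x,gx)\longrightarrow0\quad\text{as }g\to\infty.\]
Its \emph{translates} are the maps $\varphi_s=s^{-1}\varphi s$, defined on $s^{-1}U$. We say that $\varphi$
\begin{itemize}
\item is \emph{summable} if, for some compatible metric, $\sum_ga_K(g)<\infty$ for every compact $K\subset U$;
\item \emph{commutes with its distant translates} if, for every compact $K\subset U$ and all but finitely many $g$, the maps $\varphi\varphi_g$ and $\varphi_g\varphi$ are defined and equal on $K\cap g^{-1}K$.
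\end{itemize}
\end{definition}

When $\varphi$ is summable, $d$ denotes a metric witnessing this. We will often use that
\begin{equation}\label{eq:translate}
g\varphi_s=\varphi_{sg^{-1}}\,g,\qquad\text{and}\qquad d(g\varphi_sx,gx)\leq a_K(gs^{-1})\ \text{ if }sx\in K.
\end{equation}

\begin{lemma}\label{lem:inverse}
Let $\varphi\colon U\to W$ be a conjugating homeomorphism between open sets. Then $\varphi^{-1}$ is a conjugating map, and it satisfies condition (ii) of Theorem~\ref{thm:B} whenever $\varphi$ does.
\end{lemma}

\begin{proof}
Only commutation requires an argument. Let $K'\subset W$ be compact, let $L'\subset W$ be a compact neighborhood of $K'$, and put $L=\varphi^{-1}(L')$. For $y\in K'\cap g^{-1}K'$ let $y_1=\varphi_g^{-1}y$. Then $gy_1\in\varphi^{-1}(K')$ and $d(y_1,y)\leq a_L(g^{-1})$. Thus $y_1\in L'$ for $g$ outside a finite set, and we can put $x=\varphi^{-1}y_1\in L$. Since $d(gx,gy_1)\leq a_L(g)$, we also have $gx\in L$ for $g$ outside a finite set. For $g$ outside one more finite set, $\varphi\varphi_gx=\varphi_g\varphi x=y$. This says that $\varphi_g^{-1}\varphi^{-1}y=x=\varphi^{-1}\varphi_g^{-1}y$. None of the exceptional sets depends on $y$.
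\end{proof}

\subsection{Potentials and Gibbs measures}\label{sec:potentials}

\begin{definition}
Let $G\subset\cT(X)$. A function $f\in C(X)$ is \emph{summable on $G$} if
\[\sum_{g\in\Gamma}\ \sup_{(x,y)\in G}|f(gy)-f(gx)|<\infty.\]
It is \emph{regular on $G$} if the series $\Psi_f$ converges absolutely at each point of $G$, and there are $f_n\in C(X)$, summable on $G$, such that $f_n\to f$ uniformly on $X$ and $\Psi_{f_n}\to\Psi_f$ uniformly on $G$.

We call $f$ \emph{regular along} a conjugating map $\varphi\colon U\to X$ if it is regular on the graph of $\varphi|_K$ for every compact $K\subset U$. For an expansive action, we call $f$ \emph{regular} if it is regular on every $\cT_A$.
\end{definition}

Each of these classes is a vector space. If $f$ is regular along $\varphi$, then $x\mapsto\Psi_f(x,\varphi x)$ is continuous on $U$. In an expansive action the graph of $\varphi|_K$ lies in some $\cT_A$, so a regular function is regular along every conjugating map.

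\begin{remark}
On a subshift, locally constant functions are summable on every $\cT_A$. The potentials of~\cite{BM} are the uniform limits of locally constant functions whose cocycles converge uniformly along each exchange of interchangeable patterns. They are therefore regular along these exchanges. Under the topological Markov property each $\cT_A$ is covered by the graphs of finitely many exchanges, so these potentials are regular.

For a general expansive action of a finitely generated group with balls $B_n$, let $\operatorname{var}_nf$ be the supremum of $|f(x)-f(y)|$ over pairs with $d(gx,gy)\leq c$ for all $g\in B_n$. On $\cT_A$ we have $|f(gx)-f(gy)|\leq\operatorname{var}_nf$ for $g\notin B_nA$. So $f$ is regular whenever $\sum_n|B_{n+1}|\operatorname{var}_nf<\infty$.
\end{remark}

\begin{definition}
A Borel probability measure $\mu$ is \emph{Gibbs} for $f$ if
\[\mu(\theta(E))=\int_E\exp\Psi_f(x,\theta x)\dd\mu(x)\]
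for every Borel set $E$ and every Borel injection $\theta\colon E\to X$ whose graph lies in $\cT(X)$.
\end{definition}

On a subshift this is the definition used in~\cite{BM}: the measure is nonsingular for $\cT(X)$, with Radon--Nikod\'ym cocycle $\exp\Psi_f$.

\subsection{The topological Markov property}

Following~\cite{BGL}, the action has the \emph{topological Markov property} if for every $\varepsilon>0$ there is $\delta>0$ as follows. For each $A\Subset\Gamma$ there is a finite set $B\supset A$ such that, whenever $d(gx,gy)\leq\delta$ for all $g\in B\setminus A$, some $z\in X$ satisfies $d(gz,gy)\leq\varepsilon$ for $g\in B$ and $d(gz,gx)\leq\varepsilon$ for $g\notin A$.

\begin{lemma}\label{lem:cover}
If the action is expansive and has the topological Markov property, then $\cT(X)$ is a countable union of graphs of conjugating homeomorphisms between open sets.
\end{lemma}

\begin{proof}
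Let $\varepsilon=c/2$, and let $\delta\leq\varepsilon$ be as above. Fix $A_0\Subset\Gamma$. Choose $A\Subset\Gamma$ such that $d(gx,gy)<\delta$ for all $(x,y)\in\cT_{A_0}$ and $g\notin A$, and let $B$ correspond to $A$.

Fix $(x_0,y_0)\in\cT_{A_0}$. The set $U_0=\{x:d(gx,gy_0)<\delta\text{ for }g\in B\setminus A\}$ is an open neighborhood of $x_0$. For $x\in U_0$ there is a point $\varphi x$ with
\begin{equation}\label{eq:splice}
d(g\varphi x,gy_0)\leq\varepsilon\ \text{ for }g\in B,\qquad d(g\varphi x,gx)\leq\varepsilon\ \text{ for }g\notin A,
\end{equation}
and it is unique by expansiveness. The graph of $\varphi$ is closed in $U_0\times X$, so $\varphi$ is continuous. This graph lies in $\cT_A$. By uniqueness, it contains every $(x,y)\in\cT_{A_0}$ close enough to $(x_0,y_0)$.

Define $\varphi'$ near $y_0$ in the same way, with $x_0$ and $y_0$ interchanged. If $x$ is close to $x_0$, then $x$ itself satisfies the conditions which define $\varphi'(\varphi x)$. So $\varphi'\varphi$ is the identity near $x_0$, and likewise $\varphi\varphi'$ is the identity near $y_0$. Hence $\varphi$ restricts to a conjugating homeomorphism between open neighborhoods of $x_0$ and $y_0$. Its graph contains a neighborhood of $(x_0,y_0)$ in $\cT_{A_0}$, so finitely many such graphs cover $\cT_{A_0}$.
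\end{proof}

\section{Sofic entropy and sofic pressure}\label{sec:entropy}

\subsection{Definitions}

The sequence $\Sigma$ consists of maps $\sigma_i\colon\Gamma\to\Sym(V_i)$, where the $V_i$ are finite sets with $|V_i|\to\infty$. For fixed $g,h\in\Gamma$, all but $o(|V_i|)$ points $v$ satisfy $\sigma_i(g)\sigma_i(h)v=\sigma_i(gh)v$ and, if $g\neq h$, also $\sigma_i(g)v\neq\sigma_i(h)v$.

Let $\Gamma$ act on a compact metrizable space $Z$, and let $\lambda\in\Prob_\Gamma(Z)$. Let $\rho$ be a continuous pseudometric on $Z$ such that $\sup_g\rho(gz,gz')>0$ whenever $z\neq z'$. Given $F\Subset\Gamma$, $\delta>0$ and a weak-$*$ neighborhood $\cO$ of $\lambda$, let $\Map(F,\delta,\cO,\sigma_i)$ be the set of $z\in Z^{V_i}$ such that
\[\frac1{|V_i|}\sum_{v}\rho(gz_v,z_{\sigma_i(g)v})^2<\delta^2\ \text{ for }g\in F,\qquad\frac1{|V_i|}\sum_v\delta_{z_v}\in\cO.\]
Write $N_\varepsilon(\cdot)$ for the largest size of a subset whose distinct members satisfy $\max_v\rho(z_v,z'_v)\geq\varepsilon$. The sofic entropy of $\lambda$ is
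\[h_\Sigma(\lambda)=\sup_{\varepsilon>0}\ \inf_{F,\delta,\cO}\ \limsup_{i\to\infty}\frac1{|V_i|}\log N_\varepsilon(\Map(F,\delta,\cO,\sigma_i))\in\{-\infty\}\cup[0,\infty].\]

We use the following known facts~\cite{Bo,KL1,KL2}. The value $h_\Sigma(\lambda)$ does not depend on $\rho$ and is an invariant of measure-theoretic isomorphism. It equals the Kolmogorov--Sinai entropy when $\Gamma$ is amenable. Its supremum over $\Prob_\Gamma(Z)$ is the topological sofic entropy $h_\Sigma(\Gamma\acts Z)$. For expansive actions, $h_\Sigma$ is bounded above and upper semicontinuous~\cite{CZ}.

Put $P(\nu,f)=h_\Sigma(\nu)+\int f\dd\nu$. An \emph{equilibrium state} for $f$ is a global maximizer of $P(\cdot,f)$; the maximum is then the topological sofic pressure~\cite{Ch}. If $0\leq h_\Sigma(\Gamma\acts X)<\infty$, every equilibrium state is a local equilibrium state.

\subsection{Two estimates for marked systems}

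Let $Y=X\times\{0,1\}^\Gamma$, with the pseudometric
\[\rho((x,\omega),(x',\omega'))=\max\{d(x,x'),|\omega_e-\omega'_e|\}.\]
Put $\ell(p,1)=-\log p$, $\ell(p,0)=-\log(1-p)$ and $H(p)=p\,\ell(p,1)+(1-p)\,\ell(p,0)$. In the next two proofs we abbreviate $\sigma=\sigma_i$ and $V=V_i$.

\begin{lemma}\label{lem:upper}
Let $\lambda\in\Prob_\Gamma(Y)$ have marginal $\nu$ on $X$, and let $q\colon X\to(0,1)$ be continuous. Then
\[h_\Sigma(\lambda)\leq h_\Sigma(\nu)+\int\ell(q(x),\omega_e)\dd\lambda(x,\omega).\]
\end{lemma}

\begin{proof}
Denote the integral by $I$, and fix $\varepsilon,\eta>0$. Choose $0<\varepsilon'\leq\varepsilon/2$ such that $d(x,x')<\varepsilon'$ implies $|\ell(q(x),b)-\ell(q(x'),b)|\leq\eta$ for $b=0,1$. Given parameters $F,\delta,\cO$ for $\nu$, let $\cO'$ consist of the measures on $Y$ whose marginal lies in $\cO$ and for which the integral of $\ell(q(x),\omega_e)$ is less than $I+\eta$.

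Let $\mathcal E$ be a maximal $\varepsilon'$-separated subset of $\Map(F,\delta,\cO,\sigma)$. To each $(x_v,\omega^v)_{v}\in\Map(F,\delta,\cO',\sigma)$ assign the word $b=(\omega^v_e)_v$ and some $x'\in\mathcal E$ with $\max_vd(x_v,x'_v)<\varepsilon'$. This assignment is injective on any $\varepsilon$-separated set, and
\[\sum_v\ell(q(x'_v),b_v)\leq|V|(I+2\eta).\]
For fixed $x'$, the numbers $\exp(-\sum_v\ell(q(x'_v),b_v))$ add up to $1$ over $b\in\{0,1\}^V$. So at most $\exp(|V|(I+2\eta))$ words occur with each $x'$, and
\[N_\varepsilon(\Map(F,\delta,\cO',\sigma))\leq\exp(|V|(I+2\eta))\,N_{\varepsilon'}(\Map(F,\delta,\cO,\sigma)).\]
The lemma follows from the definition of $h_\Sigma$.
\end{proof}

When $q$ is constant, the next lemma is one half of Bowen's formula for the entropy of a product with a Bernoulli shift~\cite{Bo}.

\begin{lemma}\label{lem:lower}
Let $\mu\in\Prob_\Gamma(X)$, and let $q\colon X\to[0,1]$ be continuous. Let $\lambda$ be the law of $(x,\omega)$, where $x$ has law $\mu$ and, given $x$, the $\omega_g$ are independent and equal to $1$ with probability $q(gx)$. Then $\lambda$ is invariant and
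\[h_\Sigma(\lambda)\geq h_\Sigma(\mu)+\int H(q)\dd\mu.\]
\end{lemma}

\begin{proof}
Invariance is clear. Put $J=\int H(q)\dd\mu$, and fix $\eta>0$ and parameters $F,\delta,\cO$ for $\lambda$. The functions $k(x)\mathbf 1\{\omega|_D=\pi\}$, with $k\in C(X)$, $D\Subset\Gamma$ and $\pi\in\{0,1\}^D$, span a dense subspace of $C(Y)$. We may therefore assume that $\cO$ prescribes the integrals of finitely many of them up to a fixed error.

Let $x\in\Map(F',\delta',\cO',\sigma)$, where $F',\delta',\cO'$ are parameters for $\mu$ to be chosen. Sample $b\in\{0,1\}^V$ with independent coordinates, $b_v$ being $1$ with probability $q(x_v)$, and put $z_v=(x_v,(b_{\sigma(g)v})_{g\in\Gamma})$. We make three observations, all uniform in $x$.

First, $\rho(gz_v,z_{\sigma(g)v})=d(gx_v,x_{\sigma(g)v})$ whenever $\sigma(e)\sigma(g)v=\sigma(g)v$. So $z$ satisfies the $(F,\delta)$-condition if $F'\supset F$, $\delta'\leq\delta/2$ and $i$ is large.

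Second, write $q_1=q$ and $q_0=1-q$. For all but $o(|V|)$ points $v$, the map $g\mapsto\sigma(g)v$ is injective on $D$. Thus the average of $k(x)\mathbf 1\{\omega|_D=\pi\}$ over the $z_v$ has expectation
\[\frac1{|V|}\sum_vk(x_v)\prod_{g\in D}q_{\pi_g}(x_{\sigma(g)v})+o(1).\]
If $F'\supset D$ and $\delta',\cO'$ are small, this is as close as we wish to $\int k(x)\prod_{g\in D}q_{\pi_g}(gx)\dd\mu$, which is the $\lambda$-integral of the test function. The variance of the average is $O(1/|V|)$, because each term is independent of all but at most $|D|^2$ terms.

Third, the negative logarithm of the probability of the sampled word is $\sum_v\ell(q(x_v),b_v)$. Its variance is $O(|V|)$. Its mean is $\sum_vH(q(x_v))$, which is at least $|V|(J-\eta)$ if $\cO'$ is small.

Fix $F',\delta',\cO'$ accordingly. By Chebyshev's inequality, for large $i$ the following holds with probability at least $1/2$: we have $z\in\Map(F,\delta,\cO,\sigma)$, and the sampled word has probability at most $\exp(-|V|(J-2\eta))$. So at least $\frac12\exp(|V|(J-2\eta))$ words $b$ give elements of $\Map(F,\delta,\cO,\sigma)$. Different words give elements at distance at least $1$ in some coordinate. Hence, for $\varepsilon\leq1$ and large $i$,
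\[N_\varepsilon(\Map(F,\delta,\cO,\sigma))\geq\tfrac12\exp(|V|(J-2\eta))\,N_\varepsilon(\Map(F',\delta',\cO',\sigma)),\]
which proves the lemma.
\end{proof}

\section{Proof of the Lanford--Ruelle theorem for conjugating maps}\label{sec:proof}

In Sections~\ref{sec:super} and~\ref{sec:variation}, $\varphi\colon U\to X$ is a conjugating map and one of the conditions (i), (ii) of Theorem~\ref{thm:B} holds.

\subsection{Applying a conjugating map at infinitely many sites}\label{sec:super}

We identify subsets of $\Gamma$ with points of $\{0,1\}^\Gamma$. For a compact set $K\subset U$ and a finite symmetric set $R\ni e$, let
\[\Omega(K,R)=\{(x,S): sx\in K\text{ for all }s\in S,\ \ st^{-1}\notin R\text{ for all distinct }s,t\in S\}.\]
This is a compact subset of $Y$, invariant under the action $g(x,S)=(gx,Sg^{-1})$.

\begin{proposition}\label{prop:super}
For every nonempty compact $K\subset U$ there are a compact set $L$ with $K\subset L\subset U$, a finite symmetric set $R\ni e$, and a continuous equivariant map $\Phi\colon\Omega(K,R)\to X$ such that:
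\begin{enumerate}
\item[(a)] $\Phi(x,\varnothing)=x$;
\item[(b)] if $s\in S$, then $s\,\Phi(x,S\setminus\{s\})\in L$ and $\Phi(x,S)=\varphi_s\big(\Phi(x,S\setminus\{s\})\big)$;
\item[(c)] if $\Phi(x,S)=\Phi(x',S)$, then $x=x'$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to construct a continuous map $\Phi$ satisfying (a), and satisfying (b) for finite $S$. Indeed, equivariance for finite $S$ then follows from~\eqref{eq:translate}. Both equivariance and (b) extend to all $S$, since $(x,S\cap F)\to(x,S)$ as $F\uparrow\Gamma$. If $\Phi(x,S)=\Phi(x',S)$, then (b) and the injectivity of $\varphi$ give $\Phi(x,S\setminus F)=\Phi(x',S\setminus F)$ for every $F\Subset\Gamma$. Letting $F\uparrow\Gamma$ gives (c).

Choose $r>0$ such that $L=\{y:d(y,K)\leq r\}$ lies in $U$, and write $a=a_L$.

\medskip
\emph{Case (i).} The set $A=\{g:a(g)>c/8\}$ is finite. Choose $0<\eta\leq\min\{r,c/8\}$ such that
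\begin{equation}\label{eq:eta}
x\in K,\ d(x,y)\leq\eta\quad\Longrightarrow\quad d(g\varphi x,g\varphi y)\leq c/2\ \text{ for all }g\in A.
\end{equation}
Let $F\supset A\cup\{e\}$ be a finite symmetric set satisfying~\eqref{eq:unif} for $\eta$, and put $R=F^4$. If $(x,S)\in\Omega(K,R)$, then each set $Fg$ meets at most one of the sets $As$ with $s\in S$. Define
\[p_g(x,S)=\begin{cases}g\varphi_sx&\text{if }g\in As\text{ with }s\in S,\\ gx&\text{if }g\notin AS.\end{cases}\]
Each $p_g$ is continuous on $\Omega(K,R)$. Say that $y$ \emph{traces} $(x,S)$ if $d(gy,p_g(x,S))\leq c/2$ for all $g$. This condition is closed and equivariant. By expansiveness, at most one point traces a given pair.

We first show that a tracing point $y$ satisfies the better bound
\begin{equation}\label{eq:better}
d(gy,p_g(x,S))\leq c/4\qquad\text{for all }g.
\end{equation}
Fix $g$. Let $z=\varphi_sx$ if $Fg$ meets $As$ for some $s\in S$, and let $z=x$ otherwise. By~\eqref{eq:translate} and the definition of $A$, we have $d(hz,p_h(x,S))\leq c/8$ for all $h\in Fg$. So $d(hy,hz)\leq c$ for $h\in Fg$, and~\eqref{eq:unif} gives $d(gy,gz)\leq c/8$. This proves~\eqref{eq:better}.

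Next, suppose that $s\in S$ and that $y$ traces $(x,S\setminus\{s\})$. We claim that $sy\in L$ and that $\varphi_sy$ traces $(x,S)$. By equivariance we may assume $s=e$. Then $F$ is disjoint from $At$ for every $t\in S\setminus\{e\}$. So $d(hy,hx)\leq c/2$ for $h\in F$, whence $d(x,y)\leq\eta$ and $y\in L$. For $g\in A$ the required bound is~\eqref{eq:eta}. For $g\notin A$ we have $p_g(x,S)=p_g(x,S\setminus\{e\})$, and~\eqref{eq:better} gives
\[d(g\varphi y,p_g(x,S))\leq a(g)+c/4\leq c/2.\]
This proves the claim.

Since $x$ traces $(x,\varnothing)$, induction shows that every pair with $S$ finite is traced. By compactness every pair is traced. Let $\Phi(x,S)$ be the tracing point. The graph of $\Phi$ is closed, so $\Phi$ is continuous, and the claim gives (b).

\medskip
\emph{Case (ii).} Choose $R$ such that $\sum_{g\notin R}a(g)\leq r$ and such that $\varphi\varphi_g=\varphi_g\varphi$ on $L\cap g^{-1}L$ for all $g\notin R$. Let $(x,S)\in\Omega(K,R)$ with $S=\{s_1,\dots,s_n\}$. Put $y_0=x$ and $y_j=\varphi_{s_j}y_{j-1}$. By induction and~\eqref{eq:translate}, these points are defined and satisfy
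\[d(s_my_j,s_mx)\leq\sum_{l\leq j}a(s_ms_l^{-1})\leq r\qquad\text{for }m>j,\]
so that $s_my_j\in L$. In particular $\varphi_{s_{j+1}}$ and $\varphi_{s_{j+2}}$ commute at $y_j$. Thus $\Phi(x,S):=y_n$ is unchanged by adjacent transpositions, and so does not depend on the enumeration of $S$. This gives (a) and (b) for finite $S$.

Listing the elements of $S\cap F$ first, we get
\[d(\Phi(x,S),\Phi(x,S\cap F))\leq\sum_{s\notin F}a(s^{-1})\]
for finite $S$ and any $F\Subset\Gamma$. Hence the continuous maps $(x,S)\mapsto\Phi(x,S\cap F)$ converge uniformly on $\Omega(K,R)$ as $F\uparrow\Gamma$. Their limit is the required map.
\end{proof}

\subsection{The first variation of the pressure}\label{sec:variation}

A \emph{test triple} is a triple $\alpha=(\varphi,u,w)$, where $u\colon X\to[0,\infty)$ is continuous with compact support in $U$, and $w\colon X\to(0,\infty)$ is continuous. We associate to it the continuous functions
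\[\gamma_\alpha=u-u\log u+u\log(w\circ\varphi)-w,\qquad \psi_{\alpha,f}(x)=u(x)\,\Psi_f(x,\varphi x),\]
where $f$ is regular along $\varphi$. Terms with a factor $u$ are taken to be zero where $u$ vanishes.

\begin{proposition}\label{prop:variation}
For each test triple $\alpha$ there are $t_0>0$ and a continuous map $(t,\mu)\mapsto T^\alpha_t\mu$ from $[0,t_0]\times\Prob_\Gamma(X)$ to $\Prob_\Gamma(X)$, with $T^\alpha_0\mu=\mu$, such that
\begin{align}
h_\Sigma(T^\alpha_t\mu)&\geq h_\Sigma(\mu)+t\int\gamma_\alpha\dd\mu-o(t),\label{eq:entropy}\\
\int f\dd T^\alpha_t\mu&=\int f\dd\mu+t\int\psi_{\alpha,f}\dd\mu+o(t)\label{eq:energy}
\end{align}
as $t\to0$, for every $f$ which is regular along $\varphi$. The error terms are uniform in $\mu$.
\end{proposition}

\begin{proof}
Let $K\subset U$ be a nonempty compact set containing the support of $u$. Take $L,R,\Phi$ from Proposition~\ref{prop:super}, and choose $t_0$ with $t_0u\leq1/2$ and $t_0w\leq1/2$. Let $(x,\omega)$ have the law $\lambda_t$ of Lemma~\ref{lem:lower}, with $q=tu$. This law is carried by the compact invariant set
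\[Y_K=\{(x,\omega): gx\in K\text{ whenever }\omega_g=1\}.\]
Keep only the isolated marks, by setting
\[S=S(\omega)=\{s:\omega_s=1\text{ and }\omega_{gs}=0\text{ for all }g\in R\setminus\{e\}\}.\]
The map $(x,\omega)\mapsto(x,S)$ from $Y_K$ to $\Omega(K,R)$ is continuous and equivariant. Define $T^\alpha_t\mu$ to be the law of $y=\Phi(x,S)$. It is invariant. It depends continuously on $(t,\mu)$, because the conditional law of $\omega$ depends continuously on $(t,x)$.

All our error estimates come from one observation. Given $\eta>0$, uniform continuity of $\Phi$ provides a finite set $D\supset R$ such that, on the event that $\omega$ vanishes on $D\setminus\{e\}$:
\begin{itemize}
\item $d(\Phi(x,S'),x)\leq\eta$ for every $S'\subset S\setminus\{e\}$;
\item if $\omega_e=1$, then $e\in S$ and $d(y,\varphi x)\leq\eta$.
\end{itemize}
Conditionally on $x$ and $\omega_e$, this event fails with probability at most $t|D|\,\|u\|_\infty$. Also $\omega_e=1$ with probability $tu(x)$, given $x$. Letting $t\to0$ and then $\eta\to0$, we obtain for every $k\in C(X)$, uniformly in $\mu$,
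\begin{equation}\label{eq:local}
\EE[k(y)]=\int k\dd\mu+o(1),\qquad\EE[\omega_e\,k(y)]=t\int u\cdot(k\circ\varphi)\dd\mu+o(t).
\end{equation}

\medskip
\emph{Entropy.} By Proposition~\ref{prop:super}(c), the continuous equivariant map $\Theta(x,\omega)=(y,\omega)$ is injective on $Y_K$. So $\lambda_t$ and $\Theta_*\lambda_t$ define isomorphic actions. Apply Lemma~\ref{lem:lower} to $\lambda_t$, and apply Lemma~\ref{lem:upper} with $q=tw$ to $\Theta_*\lambda_t$. For $t>0$ this gives
\[h_\Sigma(\mu)+\int H(tu)\dd\mu\ \leq\ h_\Sigma(\lambda_t)\ =\ h_\Sigma(\Theta_*\lambda_t)\ \leq\ h_\Sigma(T^\alpha_t\mu)+\EE[\ell(tw(y),\omega_e)].\]
We have
\[\int H(tu)\dd\mu=-t\log t\int u\dd\mu+t\int(u-u\log u)\dd\mu+O(t^2).\]
Using $\EE[\omega_e]=t\int u\dd\mu$ and~\eqref{eq:local}, we also have
\begin{align*}
\EE[\ell(tw(y),\omega_e)]&=-\EE[\omega_e]\log t-\EE[\omega_e\log w(y)]+t\,\EE[w(y)]+O(t^2)\\
&=-t\log t\int u\dd\mu+t\int\big(w-u\log(w\circ\varphi)\big)\dd\mu+o(t).
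\end{align*}
The terms in $t\log t$ cancel, and~\eqref{eq:entropy} follows.

\medskip
\emph{Energy.} We use a version of Russo's formula~\cite{Rus}. Let $(\xi_g)_{g\in\Gamma}$ be independent uniform variables in $[0,1]$, independent of $(x,\omega)$. For $0\leq r\leq1$ put
\[S_r=\{s\in S:\xi_s\leq r\},\qquad z_{s,r}=s\,\Phi(x,S_r\setminus\{s\}).\]
By Proposition~\ref{prop:super}(b), if $s\in S$ then $z_{s,r}\in L$ and $\Phi(x,S_r\cup\{s\})=s^{-1}\varphi z_{s,r}$.

Assume first that $f$ is summable on the graph of $\varphi|_L$. For each fixed $(x,S)\in\Omega(K,R)$ we claim that
\begin{equation}\label{eq:russo}
f(\Phi(x,S))-f(x)=\int_0^1\sum_{s\in S}\EE_\xi\big[f(s^{-1}\varphi z_{s,r})-f(s^{-1}z_{s,r})\big]\dd r.
\end{equation}
If $S$ is finite, the integrand is the derivative of the polynomial $r\mapsto\EE_\xi f(\Phi(x,S_r))$. In general, apply the finite case to $S\cap F$ and let $F\uparrow\Gamma$. Each term converges, by continuity of $\Phi$. The term indexed by $s$ is bounded by $\sup_{z\in L}|f(s^{-1}\varphi z)-f(s^{-1}z)|$, which is summable in $s$. So~\eqref{eq:russo} follows by dominated convergence.

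The law of $(x,\omega,\xi)$ is invariant and $\Phi$ is equivariant. Thus $(\mathbf 1\{s\in S\},z_{s,r})$ has the same law as $(\mathbf 1\{e\in S\},z_{e,r})$. Taking expectations in~\eqref{eq:russo} and summing over $s$, we find
\begin{equation}\label{eq:exact}
\int f\dd T^\alpha_t\mu-\int f\dd\mu=\int_0^1\EE\big[\mathbf 1\{e\in S\}\,\Psi_f(z_{e,r},\varphi z_{e,r})\big]\dd r.
\end{equation}
The left side is continuous under uniform convergence of $f$. The right side is continuous under uniform convergence of $\Psi_f$ on the graph of $\varphi|_L$. Hence~\eqref{eq:exact} holds for every $f$ which is regular along $\varphi$.

Finally, $z\mapsto\Psi_f(z,\varphi z)$ is uniformly continuous on $L$. The observation preceding~\eqref{eq:local}, applied to $S'=S_r\setminus\{e\}$, shows that the expectation in~\eqref{eq:exact} is $t\int\psi_{\alpha,f}\dd\mu+o(t)$, uniformly in $r$ and $\mu$. This proves~\eqref{eq:energy}.
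\end{proof}

\subsection{From the first variation to the Gibbs property}

\begin{lemma}\label{lem:dual}
Let $f$ be regular along a conjugating map $\varphi\colon U\to X$, and let $\mu$ be a Borel probability measure. Suppose that
\begin{equation}\label{eq:critical}
\int(\gamma_\alpha+\psi_{\alpha,f})\dd\mu\leq0
\end{equation}
for every test triple $\alpha=(\varphi,u,w)$. Then~\eqref{eq:main} holds. If $\varphi$ is a homeomorphism onto an open set and the same assumption holds for $\varphi^{-1}$, then~\eqref{eq:main} is an equality.
\end{lemma}

\begin{proof}
Write $\psi(x)=\Psi_f(x,\varphi x)$. Given $w$ and a continuous function $\chi\colon X\to[0,1]$ with compact support in $U$, choose $u=\chi\cdot(w\circ\varphi)\exp\psi$. Then
\[\gamma_\alpha+\psi_{\alpha,f}=u-u\log\chi-w\geq u-w.\]
Apply~\eqref{eq:critical} and let $\chi$ increase to the indicator of $U$. We get
\[\int_U(w\circ\varphi)\exp\psi\dd\mu\leq\int w\dd\mu\]
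for every positive $w\in C(X)$. So the image of the measure $(\exp\psi)\,\mu|_U$ under $\varphi$ is at most $\mu$. Since $\varphi$ is a continuous injection, $\varphi(E)$ is Borel and has preimage $E$. This gives~\eqref{eq:main}.

Let $m$ be the measure $E\mapsto\mu(\varphi(E))$ on $U$. We have shown that $m\geq(\exp\psi)\,\mu|_U$. The same inequality for $\varphi^{-1}$, transported to $U$, reads $\mu|_U\geq\exp(-\psi)\,m$. Together they give equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\alpha=(\varphi,u,w)$ be a test triple. As $t\to0$ we have $T^\alpha_t\mu\to\mu$, and Proposition~\ref{prop:variation} gives
\[P(T^\alpha_t\mu,f)\geq P(\mu,f)+t\int(\gamma_\alpha+\psi_{\alpha,f})\dd\mu-o(t).\]
Since $P(\mu,f)$ is finite and is a local maximum, \eqref{eq:critical} holds. If $\varphi$ is a homeomorphism onto an open set, then $f$ is also regular along $\varphi^{-1}$, and by Lemma~\ref{lem:inverse} the same argument applies to $\varphi^{-1}$. Now use Lemma~\ref{lem:dual}.
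\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\theta\colon E\to X$ be a Borel injection with graph in $\cT(X)$. By Lemma~\ref{lem:cover}, we can partition $E$ into countably many Borel sets, on each of which $\theta$ agrees with a conjugating homeomorphism between open sets. Apply the equality in Theorem~\ref{thm:B} to each piece and add. The last assertion of the theorem follows because expansive actions have $h_\Sigma(\Gamma\acts X)<\infty$.
\end{proof}

\section{The Lanford--Ruelle theorem beyond equilibrium states}\label{sec:constraints}

The maps $T^\alpha_t$ can be composed, and this leads to a Lagrange multiplier rule. The use of Brouwer's theorem to restore the constraints is classical, see~\cite{Ha}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For each test triple $\alpha$, built from any conjugating map, define
\[\kappa(\alpha)=\Big(\int(\gamma_\alpha+\psi_{\alpha,f})\dd\mu,\ \int\psi_{\alpha,f_1}\dd\mu,\ \dots,\ \int\psi_{\alpha,f_k}\dd\mu\Big)\in\RR\times\RR^k.\]
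Number the coordinates from $0$ to $k$. Let $C$ be the set of finite nonnegative combinations of these vectors. We claim that $(1,0)$ is not an interior point of $C$.

Suppose that it is. Then there is a $k$-simplex $\Delta\subset\RR^k$, containing $0$ in its interior, with $\{1\}\times\Delta\subset C$. Express the vertices of $\{1\}\times\Delta$ as nonnegative combinations and interpolate. This gives test triples $\alpha_1,\dots,\alpha_m$ and an affine map $\tau\colon\Delta\to[0,\infty)^m$ such that
\[\sum_l\tau_l(v)\,\kappa(\alpha_l)=(1,v)\qquad\text{for all }v\in\Delta.\]
For small $t>0$ put
\[\nu_{t,v}=T^{\alpha_m}_{t\tau_m(v)}\cdots T^{\alpha_1}_{t\tau_1(v)}\mu.\]
This measure is continuous in $v$. It tends to $\mu$ uniformly in $v$ as $t\to0$, and so do the partial compositions. The errors in Proposition~\ref{prop:variation} are uniform in the measure, and the integrands there are continuous. Hence, uniformly in $v$,
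\[P(\nu_{t,v},f)\geq P(\mu,f)+t-o(t),\qquad G_t(v):=\frac1t\Big(\int f_i\dd\nu_{t,v}-\int f_i\dd\mu\Big)_{i=1}^k=v+o(1).\]
For small $t$, the continuous map $v\mapsto v-G_t(v)$ sends $\Delta$ into itself. At a fixed point we have $G_t(v)=0$. The corresponding measure $\nu_{t,v}$ satisfies the constraints, is close to $\mu$, and has larger pressure. This contradiction proves the claim.

By convexity there is a nonzero $(\beta_0,\beta)\in\RR\times\RR^k$ whose inner product with each element of $C$ is at most $\beta_0$. Since $C$ is a cone containing $0$, it follows that $\beta_0\geq0$ and
\[\beta_0\kappa_0(\alpha)+\sum_{i=1}^k\beta_i\kappa_i(\alpha)\leq0\qquad\text{for every }\alpha.\]
If $\beta_0>0$, normalize it to be $1$. Then this inequality is~\eqref{eq:critical} for the potential $f+\sum_i\beta_if_i$. Lemmas~\ref{lem:dual} and~\ref{lem:cover} show, as in the proof of Theorem~\ref{thm:A}, that $\mu$ is Gibbs for this potential.

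If $\beta_0=0$, then $\beta\neq0$, and $f'=\sum_i\beta_if_i$ satisfies $\int u(x)\Psi_{f'}(x,\varphi x)\dd\mu\leq0$ for all $\varphi$ and $u$. By continuity, $\Psi_{f'}(x,\varphi x)\leq0$ at every point of the domain of $\varphi$ which lies in the support of $\mu$. By Lemma~\ref{lem:cover}, $\mu$ is a ground state for $f'$.
\end{proof}

For amenable groups the entropy is affine, so local equilibrium states are equilibrium states. The following form of metastability in the Ising model shows that this fails in general.

\begin{example}\label{ex:meta}
Let $Q$ be a finite generating set of $\Gamma$, and let $\Sigma$ be an expander sequence. That is, for some $\varepsilon>0$ we have $\sum_{g\in Q}|\sigma_i(g)W\mathbin{\triangle}W|\geq\varepsilon|W|$ whenever $W\subset V_i$ and $|W|\leq|V_i|/2$. Such sequences exist for nonabelian free groups of finite rank. On $\{0,1\}^\Gamma$ let
\[f(x)=x_e-\beta\sum_{g\in Q}|x_g-x_e|,\qquad m(\nu)=\int x_e\dd\nu.\]
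If $m(\nu)=1/4$ and $h_\Sigma(\nu)\geq0$, then expansion gives $\int\sum_{g\in Q}|x_g-x_e|\dd\nu\geq\varepsilon/4$. So for large $\beta$, every $\nu$ with $m(\nu)=1/4$ has negative pressure. The point masses at the constant configurations $0$ and $1$ have pressures $0$ and $1$. Thus a maximizer $\mu$ of $P(\cdot,f)$ on the compact set $\{m\leq1/4\}$ has $m(\mu)<1/4$, and is a local equilibrium state. It is not an equilibrium state, since $P(\mu,f)\leq\log2+1/4<1$.
\end{example}

\section{Applications}\label{sec:applications}

The first application extends the existence and uniqueness results of~\cite[Section 6]{BM} from subshifts to expansive actions.

\begin{corollary}
Suppose that $\Gamma\acts X$ is expansive and has the topological Markov property, that $f$ is regular, and that $h_\Sigma(\Gamma\acts X)\geq0$. Then $f$ has an invariant Gibbs measure. If it has only one, then this measure is the unique equilibrium state for every sofic approximation sequence for which the entropy of the action is nonnegative.
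\end{corollary}

\begin{proof}
Equilibrium states exist by upper semicontinuity, and they are Gibbs by Theorem~\ref{thm:A}.
\end{proof}

The next statement was proved for group shifts in~\cite{BM}. For amenable groups, Chung and Li characterized uniqueness of the measure of maximal entropy by completely positive entropy~\cite[Theorem 8.6]{CL}. For sofic groups acting on profinite groups with dense homoclinic group, Gaboriau and Seward showed that the Haar measure has maximal entropy~\cite[Theorem 8.2]{GS}.

\begin{corollary}
Let $\Gamma$ act expansively by automorphisms on a compact metrizable group $X$, not necessarily abelian. Every measure of maximal entropy is invariant under translation by the homoclinic group $\Delta(X)=\{\xi:g\xi\to1_X\}$. If $\Delta(X)$ is dense, then the Haar measure is the unique measure of maximal entropy for every $\Sigma$.
\end{corollary}

\begin{proof}
The point $1_X$ is fixed, so the entropy is nonnegative. A measure of maximal entropy $\mu$ exists by upper semicontinuity. For a bi-invariant metric we have $d(g(\xi x),gx)=d(g\xi,1_X)$. So left and right translations by $\xi\in\Delta(X)$ are conjugating homeomorphisms, and they preserve $\mu$ by Theorem~\ref{thm:B}. The set of $\xi$ whose translations preserve $\mu$ is closed, which gives the last assertion.
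\end{proof}

\begin{corollary}
Let $\Gamma$ act by automorphisms on a compact abelian group $X$ with a translation-invariant metric $d$, and let $\xi\in X$ satisfy $\sum_gd(g\xi,0)<\infty$. If $f$ is Lipschitz and $\mu$ is a local equilibrium state for $f$, then for every Borel set $E$
\[\mu(E+\xi)=\int_E\exp\sum_{g\in\Gamma}\big(f(gx+g\xi)-f(gx)\big)\dd\mu(x).\]
\end{corollary}

\begin{proof}
The map $\varphi x=x+\xi$ is summable, and its translates $x\mapsto x+s^{-1}\xi$ commute. The function $f$ is summable on its graph. Apply Theorem~\ref{thm:B}(ii).
\end{proof}

This applies, for instance, to the nonexpansive $\ZZ^d$-actions defined by atoral polynomials, which have nonzero summable homoclinic points~\cite{LSV}. Finally, we obtain the sofic version of the inequality of~\cite{GP,He}.

\begin{corollary}
Let $X$ be any subshift with $h_\Sigma(\Gamma\acts X)\geq0$, and let $p,q$ be patterns with the same finite support. Suppose that replacing $p$ by $q$ maps $X\cap[p]$ into $X$. Then $\mu([p])\leq\mu([q])$ for every measure of maximal entropy $\mu$.
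\end{corollary}

\begin{proof}
The replacement is a conjugating map from $X\cap[p]$ into $X\cap[q]$. Apply~\eqref{eq:main} with $f=0$.
\end{proof}

\section{Beyond expansive actions}\label{sec:examples}

We now prove Theorem~\ref{thm:D}. In the first example, the conjugating map distorts the measure at arbitrarily small scales. In the second, applying the map on a set of sites of positive density collapses the space to a point.

\begin{proof}[Proof of Theorem~\ref{thm:D}(a)]
Let $\ZZ_2$ be the group of $2$-adic integers, and let $\NN=\{0,1,\dots\}$. For $z\in\ZZ_2$ and $k\in\NN$, divide $\ZZ$ into \emph{$k$-blocks}: these are the intervals of length $2^k$ which begin at the integers $n$ with $z+n\equiv0\pmod{2^k}$. Let $X$ be the set of pairs $(z,(b_k)_{k\in\NN})$ in which each $b_k\in\{0,1\}^\ZZ$ is constant on every $k$-block. This is a Cantor set, with the metric
\[d((z,b),(z',b'))=|z-z'|_2+\sup_{k,n}2^{-2^k-|n|}\,|b_k(n)-b'_k(n)|.\]
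Let $T$ add $1$ to $z$ and shift each $b_k$ to the left. Let $\mu$ be the measure under which $z$ is Haar distributed and, given $z$, the values on all blocks of all levels are independent fair bits.

Let $X_m$ be the factor which records $z\bmod2^m$ and $b_0,\dots,b_m$. It is an irreducible shift of finite type, being a tower of height $2^m$ over a full shift. Its entropy is $(2-2^{-m})\log2$, and its unique measure of maximal entropy is the image $\mu_m$ of $\mu$.

The system $X$ has shadowing, by the usual argument for inverse limits~\cite{GM}. Namely, project a fine enough pseudo-orbit to $X_m$, shadow it there, and lift the shadowing point. The additional error is at most the diameter of the fibers of $X\to X_m$, which tends to zero with $m$.

A word of length $n$ in $X_m$ has $O(2^{n/2^{m+1}})$ lifts to $X_{m+1}$. So an invariant measure $\nu$ with images $\nu_m$ satisfies $h(\nu_{m+1})\leq h(\nu_m)+2^{-m-1}\log2$. Therefore
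\[h(\nu)=\lim_jh(\nu_j)\leq h(\nu_m)+2^{-m}\log2\leq2\log2\qquad\text{for every }m.\]
We have $h(\nu)=2\log2$ exactly when $\nu_m=\mu_m$ for all $m$. Thus $\mu$ is the unique measure of maximal entropy.

Every sequence in $\{0,1\}^\NN$ is uniquely a concatenation of the words $0$, $10$ and $11$. Let $\tau$ be the involutive homeomorphism of $\{0,1\}^\NN$ which exchanges the words $0$ and $10$ throughout this decomposition. For $x=(z,b)$ put $\pi(x)=(b_k(0))_{k\in\NN}$. Define $\varphi x$ by changing, for each $k$, the value of $b_k$ on the $k$-block containing $0$ to $\tau(\pi(x))_k$. Then $\varphi$ is a continuous involution of $X$, and $\pi\varphi=\tau\pi$. It changes $b_k(j)$ only for $|j|<2^k$, so
\[d(T^n\varphi x,T^nx)\leq\sup_k\ \sup_{|j|<2^k}2^{-2^k-|j-n|}\leq2^{-|n|}.\]
Under $\mu$, the sequence $\pi(x)$ consists of independent fair bits, so the word $0$ has frequency $1/2$ in its decomposition almost surely. Under $\varphi_*\mu$ this frequency is $1/4$. Hence the two measures are mutually singular.
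\end{proof}

Shadowing implies the topological Markov property~\cite{BGL}. So this example also shows that expansiveness cannot be removed from Theorem~\ref{thm:A}, even for $\Gamma=\ZZ$ and $f=0$.

\begin{proof}[Proof of Theorem~\ref{thm:D}(b)]
We need a function $a\colon\Gamma\to(0,1]$ and finite sets $B_n$ with $|B_n|\to\infty$ such that
\begin{equation}\label{eq:weights}
\lim_{s\to\infty}a(s)=0,\qquad\lim_{s\to\infty}\frac{a(sg)}{a(s)}=1\ \text{ for each }g,\qquad a\geq\frac1{|B_n|}\ \text{ on }B_n.
\end{equation}
For $\ZZ$, take $a(s)=1/(1+|s|)$ and $B_n=\{-n,\dots,n\}$. In general, choose finite symmetric sets $B_n\ni e$, $n\geq1$, exhausting $\Gamma$, with $|B_n|\geq n$ and $B_nB_n\subset B_{n+1}$. Put $|s|=\min\{n:s\in B_n\}$ and $a(s)=1/|s|$. For fixed $g$, the numbers $|sg|$ and $|s|$ differ by at most $1$ once $|s|$ is large, so~\eqref{eq:weights} holds.

For $S\subset\Gamma$ put $A_S(g)=\sum_{s\in S}a(sg^{-1})$. By~\eqref{eq:weights}, the ratio $a(sg^{-1})/a(s)$ is bounded away from $0$ and $\infty$ for each fixed $g$. So $A_S$ is finite everywhere or infinite everywhere. For $r\in[0,1]$ define $x(S,r)\in[-1,1]^\Gamma$ by
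\[x(S,r)_g=\begin{cases}-r\exp(-A_S(g))&\text{if }g\in S,\\ \phantom{-}r\exp(-A_S(g))&\text{if }g\notin S,\end{cases}\]
with $\exp(-\infty)=0$. Let $X$ be the set of all these points. It is invariant, because $g\,x(S,r)=x(Sg^{-1},r)$.

To see that $X$ is closed, suppose that $x(S_n,r_n)\to x\neq0$. Then $A_{S_n}(e)$ is bounded for large $n$. Passing to a subsequence, we may assume that $S_n\to S$, $r_n\to r$ and $A_{S_n}(e)\to A_S(e)+m$ with $m\geq0$. Split each sum into a large finite part and a tail. The second condition in~\eqref{eq:weights} then shows that $A_{S_n}(g)\to A_S(g)+m$ for every $g$. So $x=x(S,r\exp(-m))\in X$.

For each $x\in X$, the set $S(x)=\{g:x_g<0\}$ satisfies $\sum_{s\in S(x)}a(s)<\infty$. For any $F\Subset\Gamma$,
\[\frac{|S(x)\cap B_n|}{|B_n|}\leq\frac{|F|}{|B_n|}+\sum_{s\in S(x)\setminus F}a(s),\]
so the left side tends to zero as $n\to\infty$. Integrating against an invariant measure $\nu$ shows that $\nu\{x_e<0\}=0$. Thus $\nu$ is carried by the constant configurations $x(\varnothing,r)$, which are fixed points. An action with infinite stabilizers has nonpositive sofic entropy~\cite{AS}, and the point mass at a fixed point has entropy zero. Hence $h_\Sigma(\Gamma\acts X)=0$, and the point mass $\mu$ at the constant configuration $1$ has maximal entropy.

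Let $U=\{x\in X:x_e>0\}$ and $W=\{x\in X:x_e<0\}$. Define
\[(\varphi x)_e=-\exp(-a(e))\,x_e,\qquad(\varphi x)_g=\exp(-a(g^{-1}))\,x_g\quad\text{for }g\neq e.\]
This map sends $x(S,r)$ to $x(S\cup\{e\},r)$ and is a homeomorphism from $U$ onto $W$. It is conjugating, since $|(\varphi x)_g-x_g|\leq a(g^{-1})$ for $g\neq e$. Its translates are restrictions of coordinatewise multiplications, so they commute. Finally, $\mu(U)=1$ and $\mu(W)=0$. For $\Gamma=\ZZ$, the metric $d(x,y)=\sum_j2^{-|j|}|x_j-y_j|$ gives $d(T^n\varphi x,T^nx)=O(1/|n|)$.
\end{proof}

In particular, summability in Theorem~\ref{thm:B}(ii) cannot be weakened to $p$-summability for any $p>1$. These examples do not address actions whose asymptotic classes are all countable, and we leave that case open.

\begin{question}
Does the conclusion of Theorem~\ref{thm:B} hold for every conjugating map of an action with finite sofic entropy whose asymptotic classes are countable?
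\end{question}

\end{document}
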